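\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Nonlinear Impulse Responses at All Horizons:\\ Minimax Rates and Confidence Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how accurately the entire impulse response function of a nonparametric structural autoregression can be estimated. We first impose no smoothness on the outcome equation. With $p$ lags and persistence at most $\bar\lambda<1$, the minimax error at horizon $h$ is $n^{-1/2}\bar\lambda^{(h-h_n)_+}$, where $h_n=p\log n/\log\log n$, up to factors that are subexponential in $\max(h,h_n)$. Local projections are thus essentially unimprovable before horizon $h_n$, and extrapolation gains a geometric factor after it. We then show that any positive H\"older exponent, in any fixed dimension, restores the precision of a linear VAR. A linear recursion in sieve features is root-$n$ asymptotically normal in a geometrically weighted norm. When the dominant roots are simple and enter the response, it yields a geometrically shrinking confidence band whose simultaneous coverage over all horizons is asymptotically exact. Neither result needs bounded data or shock relaxation.
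\end{abstract}

\section{Introduction}

Impulse responses are estimated either by projecting future outcomes on a shock or by iterating a fitted model. In linear models the trade-off is well understood (Li et al., 2024). The error of a local projection (LP; Jord\`a, 2005) remains of order $n^{-1/2}$ while the response itself dies out. The error of a correctly specified VAR with a simple largest root $\lambda$ is of order $(1+h)\lambda^h/\sqrt n$, so the VAR stays informative at long horizons.

Ballarin (2023) studies iteration without a parametric form. He fits a block-recursive nonlinear autoregression by sieves and proves that its responses are consistent at each fixed horizon. The data must have compact support, which in turn requires the shock to be damped (``relaxed'') near the boundary. Inference and unbounded data are left as open problems. There is also a more basic question. A nonparametric transition function with many arguments can be learned only very slowly, and cannot be learned uniformly at all without some regularity. Does anything survive of the long-horizon precision that motivates iteration?

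In this paper, we show that almost all of it survives, and we identify the part that is lost. Our first result, Theorem~\ref{thm:minimax}, lets the outcome equation be an arbitrary measurable function, subject only to tail and dependence conditions. It gives matching upper and lower bounds showing that the minimax error at horizon $h$ is
\[
 n^{-1/2}\,\bar\lambda^{(h-h_n)_+}\,e^{o(\max(h,h_n))},\qquad h_n=\frac{p\log n}{\log\log n}.
\]
The critical horizon $h_n$ is sharp, including its constant. It depends on the number of lags but not on the number of variables. The reason extrapolation works is that the generating function of the response is a ratio of entire functions of controlled growth, so its first few coefficients stably determine the rest.

Our second result, Theorem~\ref{thm:band}, concerns inference. Suppose that the regression function is H\"older continuous with some exponent $s>0$, however small relative to the dimension. Then finitely many LP horizons, continued by a linear recursion, estimate the whole response at the parametric rate. Under a condition on the dominant roots, we obtain a band of the form
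\[
 \wh\theta_h\pm\wh c\,(1+h)\,\widetilde\lambda^{h}/\sqrt n,\qquad h=0,1,2,\ldots,
\]
whose simultaneous coverage converges to the nominal level. Here $\widetilde\lambda$ estimates the persistence of the system. The mechanism is that each extra lag in the recursion multiplies the bias by the sieve approximation error. Lags therefore substitute for smoothness.

\paragraph{Literature Review.}
The structural framework is that of Gon\c{c}alves et al.\ (2021) and Ballarin (2023). Gouri\'eroux and Lee (2023) compare kernel LP and iterated estimators, and Koles\'ar and Plagborg-M{\o}ller (2025) characterize what linear methods estimate in nonlinear models. Root-$n$ semiparametric inference at a fixed horizon is due to Ballinari and Wehrli (2024) for binary shocks and to Gon\c{c}alves et al.\ (2026) for the response studied here. Nikolaishvili (2026) obtains bands over a continuum of shock sizes and a finite set of horizons. The last two papers allow the shocked variable to depend nonlinearly on the past, which we do not. Vianna (2026) treats iterated responses when the transition function is finite-dimensional. To our knowledge, no earlier work gives minimax rates across horizons, or geometrically shrinking bands, for nonparametric impulse responses. Sieve estimation of transition operators and their eigenvalues is studied by Christensen (2017) and L\"offler and Picard (2021), under smoothness conditions that tighten with the dimension.

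Several tools are borrowed. The recursion is the projection formalism of Zwanzig (1961) and Mori (1965), whose data-driven versions are used in physics (Cerrillo and Cao, 2014; Lin et al., 2021; Aristoff et al., 2023). We contribute its sampling theory with a growing sieve. Our upper bound without smoothness combines Carleman's inequality with the idea of stable extrapolation of entire functions (Batenkov et al., 2019). The lower bound hides random labels in a rough regression function, as in Robins and Ritov (1997), and uses them to carry a signal through time without leaving a trace at shorter lags.

\medskip
Section~\ref{sec:model} sets out the model, Section~\ref{sec:est} defines the estimators, Section~\ref{sec:irf} states the main results, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_r$ for the $L^r$ norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm. Unspecified constants $c,C>0$ may change from line to line. For a stationary sequence $\Xi_t$, put $\Delta_n[\Xi]=n^{-1}\sum_{t=1}^n(\Xi_t-\E\Xi_t)$.

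\section{Model Framework}\label{sec:model}

\subsection{General Model}

Let $Z_t=(X_t,Y_t')'\in\Real^d$, where $X_t$ is scalar. Define the state $S_t=(Z_t',\ldots,Z_{t-p+1}')'$ and $W_t=(1,S_{t-1}')'$. We consider
\begin{equation}\label{eq:model}
 X_t=\beta'W_t+\epsilon_{1t},\qquad Y_t=G(X_t,S_{t-1},\epsilon_{2t}),
\end{equation}
where $\beta$, the measurable map $G$ and the shock distributions are unknown. The equations of Ballarin (2023) are the case of additive shocks,
\begin{equation}\label{eq:additive}
 Y_t=G(X_t,S_{t-1})+\epsilon_{2t}.
\end{equation}
A direct loading of $Y_t$ on $\epsilon_{1t}$ is absorbed in $G$.

\begin{assumption}\label{as:struct}
The sequences $\{\epsilon_{1t}\}$ and $\{\epsilon_{2t}\}$ are i.i.d.\ and mutually independent, and $\E\epsilon_{1t}=0$. The process $\{Z_t\}$ is strictly stationary, and $\epsilon_t=(\epsilon_{1t},\epsilon_{2t}')'$ is independent of $(Z_s,\epsilon_s)_{s<t}$.
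\end{assumption}

\subsection{Structural Nonlinear Impulse Responses}

Fix a shock size $\delta$, and let the first coordinate $Y_{t,1}$ be the outcome of interest. Let $Y_{t+h}(\delta)$ be the outcome when $\epsilon_{1t}$ is replaced by $\epsilon_{1t}+\delta$, holding $S_{t-1}$ and all other shocks fixed. The target is the unrelaxed response
\[
 \theta_h=\E[Y_{t+h,1}(\delta)-Y_{t+h,1}],\qquad h\ge0 .
\]
If $\epsilon_{1t}$ has a positive density $f$, a change of variables gives the known representation
\begin{equation}\label{eq:weight}
 \theta_h=\E[w(\epsilon_{1t})Y_{t+h,1}],\qquad w(e)=\frac{f(e-\delta)}{f(e)}-1
\end{equation}
(D\'iaz Mu\~noz and van der Laan, 2012; Gon\c{c}alves et al., 2026).

Let $\pi$ be the law of $S_t$, and let $L_0^2$ be the space of mean-zero functions in $L^2(\pi)$. Functions may be complex-valued, and $\langle u,v\rangle=\int uv\,d\pi$. The transition operator on $L^2_0$ is $Tv(s)=\E[v(S_{t+1})\mid S_t=s]$. Its spectral radius $\lambda$ is the \emph{persistence} of the system. By \eqref{eq:weight} and the Markov property,
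\begin{equation}\label{eq:operator}
 \theta_h=\langle a,T^hg\rangle,\qquad a(S_t)=\E[w(\epsilon_{1t})\mid S_t],\quad g(S_t)=Y_{t,1}-\E Y_{t,1}.
\end{equation}

\subsection{Distributional and Dependence Assumptions}

Fix constants $C_0<\infty$ and $\bar\lambda\in(0,1)$, and an integer $m\ge p$.

\begin{assumption}\label{as:tails}
(i) The density $f$ is positive and four times continuously differentiable, with $f(e)\le C_0\exp(-e^2/C_0)$, $|f'(e)|\le C_0(1+|e|)f(e)$, and $|f^{(j)}(e)|\le C_0\exp(C_0|e|)f(e)$ for $j\le4$. (ii) $\E\exp(|Z_t|^2/C_0)\le2$, and the eigenvalues of $\Sigma_W=\E[W_tW_t']$ are at least $1/C_0$.
\end{assumption}

\begin{assumption}\label{as:dep}
The operator $U=T^m$ satisfies $\|U\|_{\mathrm{HS}}\le C_0$, and $\lambda\le\bar\lambda$.
\end{assumption}

We write $\cP$ for the class of all models \eqref{eq:model} that satisfy Assumptions~\ref{as:struct}--\ref{as:dep}. The only smoothness imposed is on the scalar density $f$. The quantity $\|U\|_{\mathrm{HS}}^2$ is the $\chi^2$-divergence of the law of $(S_t,S_{t+m})$ from $\pi\otimes\pi$. The leading case is $m=p$, the first lag at which the two states share no coordinate.

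By \eqref{eq:operator}, the response is encoded in the $m$ meromorphic functions
\begin{equation}\label{eq:F}
 F_j(z)=\langle a,(I-zU)^{-1}T^jg\rangle=\sum_{i\ge0}\theta_{mi+j}z^i,\qquad 0\le j<m,
\end{equation}
where the series converges for $|z|<\lambda^{-m}$.

For inference we use a histogram sieve. Let $\mathcal C_K$, $K\ge2$, be finite partitions of $\Real^{dp}$, and let $\Pi_K$ be conditional expectation under $\pi$ given the cell.

\begin{assumption}\label{as:sieve}
(i) The pair $(S_t,S_{t+m})$ has a positive density with respect to $\pi\otimes\pi$. Both $U$ and its adjoint $U^*$ are bounded from $L_0^2$ to $L^6(\pi)$. (ii) $\Pi_K\to I$ strongly on $L_0^2$. For some $\alpha_1,\alpha_2>0$, every cell of $\mathcal C_K$ has probability at least $K^{-\alpha_1}$, and $\|(I-\Pi_K)U\|=O(K^{-\alpha_2})$.
\end{assumption}

No relation between $\alpha_1$ and $\alpha_2$ is required. This is why no condition linking smoothness to dimension appears in the following primitive conditions.

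\begin{proposition}\label{prop:primitive}
Let Assumption~\ref{as:struct} hold with additive shocks as in \eqref{eq:additive}.
\begin{enumerate}
\item[(a)] Suppose that $\epsilon_t$ is nondegenerate Gaussian, that $G$ is a linear function plus a bounded measurable function, and that the linear part of the system is a stable VAR. Then Assumptions~\ref{as:tails} and \ref{as:dep} hold with $m=p$ and some $\bar\lambda<1$. The constant $C_0$ depends on the bounded function only through its bound.
\item[(b)] Suppose that Assumption~\ref{as:tails}(i) holds and that $\epsilon_{2t}$ has a density between $c\exp(-C|x|^2)$ and $C\exp(-c|x|^2)$. Suppose also that, for some $\varrho\in(0,1)$ and all initial states and shock values,
\begin{equation}\label{eq:stable}
 |S_h|\le C\varrho^h|S_0|+C\sum_{j=1}^h\varrho^{h-j}(1+|\epsilon_j|),\qquad h\ge1.
\end{equation}
Then, for every large $m$, Assumptions~\ref{as:tails}, \ref{as:dep} and \ref{as:sieve}(i) hold with suitable constants.
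\item[(c)] In addition to the conditions of (b), suppose that the density of $\epsilon_{2t}$ has a continuous integrable gradient, and that $|G(x)-G(x')|\le C|x-x'|^s$ for $|x-x'|\le1$ and some $s\in(0,1]$. Then Assumption~\ref{as:sieve}(ii) holds for every large $m$. One may take $\mathcal C_K$ to consist of the cubes of side $1/K$ tiling $[-L_K,L_K]^{dp}$, where $L_K=\lceil\sqrt{\log K}\rceil$, together with the complement of this set.
\end{enumerate}
\end{proposition}

Condition \eqref{eq:stable} holds, by iteration, whenever the system map is Lipschitz and one of its iterates is a contraction in the state. This is the notion of stability used in Appendix B of Ballarin (2023).

\section{Estimation}\label{sec:est}

We observe $Z_{1-p},\ldots,Z_{n+H}$ with $H=\lfloor\log n\rfloor$, so that every average can run over $t=1,\ldots,n$. Both of our estimators start from short-horizon LPs. Neither estimates $G$.

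\subsection{Local Projections}

Let $\wh\epsilon_{1t}$ be the least squares residuals of $X_t$ on $W_t$. Let $\kappa$ be a symmetric $C^2$ kernel supported on $[-1,1]$, with $\int\kappa=1$ and $\int u^2\kappa(u)\,du=0$. Put $b=n^{-1/7}$, $\tau=n^{-4/7}$ and $\kappa_b=\kappa(\cdot/b)/b$. For a vector of outcomes $V_t$, define
\begin{gather*}
 \wh f(e)=\frac1n\sum_{t}\kappa_b(\wh\epsilon_{1t}-e),\qquad
 \wh f_V(e)=\frac1n\sum_{t}\kappa_b(\wh\epsilon_{1t}-e)V_t,\\
 \LP[V_t]=\int\{\wh f(e-\delta)-\wh f(e)\}\frac{\wh f_V(e)}{\max\{\wh f(e),\tau\}}\,de .
\end{gather*}
This is a conventional kernel plug-in estimator. We need an expansion that holds uniformly over outcomes, whether or not their regression on the shock is smooth.

\begin{lemma}\label{lem:LP}
Under Assumptions~\ref{as:struct}--\ref{as:dep}, there are linear maps $\psi_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $V_t\in L^4$ is a scalar function of $(S_t,\ldots,S_{t+h})$, then $\psi_n[V_t]$ is a function of $(S_{t-1},\ldots,S_{t+h})$ and $\|\psi_n[V_t]\|_2\le C\|V_t\|_4$. For a fixed model and fixed $V_t$, $\psi_n[V_t]$ converges in $L^2$.
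\item[(b)] Let $V_t$ be a vector function of $(S_t,\ldots,S_{t+H})$, of any dimension, with $|V_t|\le1+\max_{0\le h\le H}|S_{t+h}|$. With $\psi_n$ acting on each coordinate, uniformly over $\cP$ and such $V_t$,
\[
 \big|\LP[V_t]-\E[w(\epsilon_{1t})V_t]-\Delta_n[\psi_n[V_t]]\big|=O_P(n^{-4/7+o(1)}).
\]
\end{enumerate}
\end{lemma}

\subsection{Minimum Distance Extrapolation}

Among all models in $\cP$, choose one whose response $\theta'$ minimizes
\[
 \max_{0\le h\le H}\big|\theta'_h-\LP[Y_{t+h,1}]\big|
\]
to within $1/n$. Let $\wh\theta^{\,\mathrm{md}}_h$, $h\ge0$, be the response of that model. The choice can be made measurable by searching over countably many models whose vectors $(\theta'_0,\ldots,\theta'_H)$ are dense. This estimator serves to establish what accuracy is attainable. We make no claim about its computational cost.

\subsection{A Sieve Recursion}

The second estimator is explicit. Let $q_t$ collect the indicators of the cells of $\mathcal C_K$ at $S_t$, with one cell omitted. Centre $q_t$ at its sample mean, and let $y_t$ be $Y_{t,1}$ minus its sample mean. Fix a number of lags $k$. For $0\le j<m$, form the matrix polynomials
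\begin{align*}
 \wh M^{qq}(z)&=\sum_{i=0}^kz^i\,\frac1n\sum_tq_tq_{t+mi}', &
 \wh M^{qy}(z)&=\sum_{i=0}^kz^i\,\frac1n\sum_tq_ty_{t+mi+j},\\
 \wh M^{aq}(z)&=\sum_{i=0}^kz^i\,\LP[q_{t+mi}]', &
 \wh M^{ay}(z)&=\sum_{i=0}^kz^i\,\LP[y_{t+mi+j}].
\end{align*}
Write $[\,\cdot\,]_k$ for the Taylor polynomial of degree $k$ at zero, and set
\begin{equation}\label{eq:recursion}
\begin{gathered}
 \wh N=[(\wh M^{qq})^{-1}]_k,\quad \wh A=[\wh M^{aq}\wh N]_k,\quad \wh B=[\wh N\wh M^{qy}]_k,\quad \wh D=[\wh M^{ay}-\wh A\wh M^{qy}]_k,\\
 \wh F_j(z)=\wh D(z)+\wh A(z)\wh N(z)^{-1}\wh B(z)=\sum_{i\ge0}\wh\theta_{mi+j}z^i .
\end{gathered}
\end{equation}
The last equality defines $\wh\theta_h$ for all $h$. To compute it, solve the recursion $\sum_l\wh N_lx_{i-l}=\wh B_i$ with $x_i=0$ for $i<0$, and put $\wh\theta_{mi+j}=\wh D_i+\sum_l\wh A_lx_{i-l}$. The estimate equals the LP for $h<m(k+1)$ and is extrapolated afterwards.

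We estimate persistence by $\wh\lambda=\max\{|z|^{-1/m}:\det\wh N(z)=0\}$. Quantities that are undefined in a given sample may be set arbitrarily.

\section{Impulse Response Analysis}\label{sec:irf}

\subsection{The Minimax Rate without Smoothness}

Define
\[
 h_n=\frac{m\log n}{\log\log n},\qquad r_{n,h}=n^{-1/2}\,\bar\lambda^{(h-h_n)_+}.
\]

\begin{theorem}\label{thm:minimax}
(a) For every $\eta>0$,
\[
 \inf_{P\in\cP}P\Big(|\wh\theta^{\,\mathrm{md}}_h-\theta_h|\le r_{n,h}\,e^{\eta\max(h,h_n)}\ \text{ for all }h\ge0\Big)\to1 .
\]
(b) Let $m=p$, $d\ge3$ and $\delta\ne0$, and let $C_0$ exceed a constant depending on $(d,p,\bar\lambda)$. For every $\eta>0$,
\[
 \liminf_{n\to\infty}\ \inf_{h\ge p}\ \inf_{\widetilde\theta}\ \sup_{P\in\cP}P\Big(|\widetilde\theta-\theta_h|>r_{n,h}\,e^{-\eta h_n}\Big)\ge\frac12,
\]
where $\widetilde\theta$ ranges over all estimators. The bound remains true if the shocks are known to be additive and Gaussian and $X_t=\epsilon_{1t}$.
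\end{theorem}

At a horizon $h\sim xh_n$, the minimax error is therefore $n^{-1/2}\bar\lambda^{\{(x-1)_++o(1)\}h_n}$. For $x\le1$, no method improves on the LP by a factor exponential in $h$. For $x>1$, the error falls at the geometric rate of a linear VAR. Over horizons $h=O(\log n)$, complete ignorance of the form of $G$ costs only a factor $n^{o(1)}$ relative to $\bar\lambda^h/\sqrt n$. The formula for $h_n$ is asymptotic and is not meant as a finite-sample rule.

\subsection{Inference at All Horizons}

The narrowest band requires a condition on the dominant roots.

\begin{assumption}\label{as:roots}
$\lambda>0$. Every eigenvalue $\mu$ of $U$ with $|\mu|=\lambda^m$ is algebraically simple, and $1/\mu$ is a pole of $F_0$.
\end{assumption}

Complex roots, and hence damped cycles, are allowed. The last requirement says that the dominant roots appear in the response under study.

Critical values come from subsampling (Politis and Romano, 1994). Put
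\[
 \widetilde\lambda=\wh\lambda\,(1+n^{-1/2}\log n),\qquad n'=\lfloor\sqrt n\rfloor .
\]
For $t=0,\ldots,n-n'$, compute $\wh\theta^{(t)}$ and $\widetilde\lambda^{(t)}$ from the dates $t+1,\ldots,t+n'$, with $n'$ in place of $n$ in every definition. Given $\alpha\in(0,1)$, let $\wh c$ be the empirical $(1-\alpha)$-quantile of
\[
 \sup_{h\ge0}\frac{\sqrt{n'}\,|\wh\theta^{(t)}_h-\wh\theta_h|}{(1+h)(\widetilde\lambda^{(t)})^h},\qquad t=0,\ldots,n-n'.
\]

\begin{theorem}\label{thm:band}
Let Assumptions~\ref{as:struct}--\ref{as:sieve} hold. Take $K\asymp n^\gamma$ with $0<\gamma<1/(7\alpha_1)$, and fix $k\ge2$ with $k>1/(2\alpha_2\gamma)$.
\begin{enumerate}
\item[(a)] For every $\rho>\lambda$, the sequence $\{\sqrt n\,\rho^{-h}(\wh\theta_h-\theta_h)\}_{h\ge0}$ converges weakly in $\ell^\infty$ to a centred Gaussian element.
\item[(b)] If Assumption~\ref{as:roots} also holds, then $\wh\lambda-\lambda=O_P(n^{-1/2})$, $\wh c=O_P(1)$, and
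\[
 \P\Big(|\wh\theta_h-\theta_h|\le\wh c\,\frac{(1+h)\widetilde\lambda^h}{\sqrt n}\ \text{ for all }h\ge0\Big)\to1-\alpha .
\]
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:primitive}, the theorem covers every H\"older exponent $s>0$ and every fixed $d$ and $p$. Part (a) with $\rho<1$ also gives root-$n$ asymptotic normality of the cumulative response $\sum_{h\ge0}\wh\theta_h$.

\begin{remark}
For $h=o(\sqrt n/\log n)$, the band has width of order $(1+h)\lambda^h/\sqrt n$. This is the order required for locally uniform coverage even in the Gaussian model $X_t=\epsilon_{1t}$, $Y_t=\lambda Y_{t-1}+X_t+\epsilon_{2t}$. There the parameters $\lambda$ and $\lambda+n^{-1/2}$ give contiguous laws, and their responses differ by at least $|\delta|h\lambda^{h-1}/\sqrt n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:band} holds for each fixed model. Its tuning needs an admissible $m$, an upper bound on $\alpha_1$ and a lower bound on $\alpha_2$, and the limiting variance depends on $m$ and $k$. Theorem~\ref{thm:minimax}(b), applied at $h\sim h_n$, shows that no estimator attains the error $(1+h)\bar\lambda^h/\sqrt n$ uniformly over $\cP$. Both theorems use the finite lag length. They do not address the dynamic misspecification studied by Montiel Olea et al.\ (2024).
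\end{remark}

\section{Conclusion}\label{sec:concl}

The impulse response function of a nonlinear autoregression is much easier to estimate than the autoregression itself. With no smoothness, the response can be extrapolated with geometrically decreasing error from horizon $p\log n/\log\log n$ onwards, and no earlier. With any positive smoothness, a fixed number of horizons suffices, and one obtains simultaneous bands of the same order of width as in a linear VAR.

We have not studied finite-sample performance or a data-driven choice of $(m,k,K)$. Other natural next steps are uniformity over a continuum of shock sizes and a nonparametric equation for $X_t$.

\newpage
\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Proofs}

\paragraph{Preliminaries.}
We use Carleman's inequality in the following form (Dunford and Schwartz, 1963, Section XI.6, in particular Theorem 27). Let $U$ be Hilbert--Schmidt, with eigenvalues $\mu_i$ repeated according to algebraic multiplicity. Then $\sum_i|\mu_i|^2\le\|U\|^2_{\mathrm{HS}}$, the functions $\mathcal D(z)=\prod_i(1-z\mu_i)e^{z\mu_i}$ and $\mathcal D(z)(I-zU)^{-1}$ are entire, and
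\begin{equation}\label{eq:carleman}
 \max\big\{|\mathcal D(z)|,\ \|\mathcal D(z)(I-zU)^{-1}\|\big\}\le\exp\{(1+|z|^2\|U\|_{\mathrm{HS}}^2)/2\}.
\end{equation}
For $|x|<1$ we have $|\log(1-x)+x|\le|x|^2/(1-|x|)$. Hence, for each $R<\bar\lambda^{-m}$,
\begin{equation}\label{eq:detlower}
 \inf_{P\in\cP}\ \inf_{|z|\le R}|\mathcal D(z)|>0 .
\end{equation}
Cauchy's estimate then gives $\|T^h\|\le C_\rho\,\rho^h$ for every $\rho>\bar\lambda$, uniformly over $\cP$.

Let $\Xi_t$ be a square-integrable vector function of $(S_{t-1},\ldots,S_{t+h})$. By the Markov property, each coordinate has autocorrelation at most $\|T^{l-h-1}\|$ in absolute value at lag $l>h$. Therefore
\begin{equation}\label{eq:var}
 \E|\Delta_n[\Xi]|^2\le C(1+h)\,\E|\Xi_t|^2/n .
\end{equation}
For fixed $\Xi$, $\sqrt n\Delta_n[\Xi]$ is asymptotically centred normal. Indeed, the stacked states form a stationary ergodic Markov chain whose Poisson equation has a solution in $L^2$, which is the hypothesis of Gordin and Lif\v{s}ic (1978).

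\subsection{Lemma~\ref{lem:LP}}

Write $e_t=\epsilon_{1t}$, $f_\tau=\max(f,\tau)$, $\wh f_\tau=\max(\wh f,\tau)$ and $f_V(e)=\E[\kappa_b(e_t-e)V_t]$. Let $O_*(x)$ mean $O_P(x\,n^{o(1)})$, uniformly as in the lemma. Let $\Lambda(e)$ denote any function of the form $C\exp(C|e|)$. Assumption~\ref{as:tails}(i) gives $|w^{(j)}|\le\Lambda$ for $j\le4$, and $f(e+u)\le\Lambda(e)f(e)$ for $|u|\le|\delta|+2$.

Let $V_t$ be as in (b). Take $L=C\sqrt{\log n}$ with $C$ so large that $\E[|V_t|^2\mathbf 1\{|V_t|>L\}]\le n^{-2}$ and that, with probability tending to one, all sample values of $|S_t|$ and $|e_t|$ are below $L/2$. On $[-2L,2L]$ we have $\Lambda\le n^{o(1)}$, and $f(e+u)\le2f(e)$ for $|u|\le3b$ and large $n$. It follows that $|f_V|\le n^{o(1)}f_\tau$ there. By \eqref{eq:var},
\begin{equation}\label{eq:ols}
 \wh\beta-\beta=\Sigma_W^{-1}\Delta_n[W_te_t]+O_P(n^{-1}),\qquad \max_t|\wh e_t-e_t|=O_*(n^{-1/2}).
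\end{equation}

\emph{Step 1: kernel bounds.} The $e_t$ are i.i.d.\ and $nb\tau=n^{2/7}$. Also, $|\kappa_b*f-f|\le b^4\Lambda f$. Apply Bernstein's inequality on a grid of mesh $n^{-2}$. With probability tending to one, for all $|e|\le2L$, at most $Cnbf_\tau(e)$ of the $e_t$ lie within $2b$ of $e$, and the density estimate based on the true $e_t$ is within $f_\tau(e)/4$ of $f(e)$.

By the first fact and \eqref{eq:ols}, using $\wh e_t$ instead of $e_t$ changes $\wh f$ and $\wh f_V$ by at most $O_*(n^{-1/2}/b)f_\tau=O_*(n^{-5/14})f_\tau$. So, with probability tending to one, $\wh f_V$ vanishes outside $[-L,L]$, and on $[-2L,2L]$
\begin{equation}\label{eq:supbounds}
 |\wh f-f|\le f_\tau/2,\qquad \wh f_\tau\ge f_\tau/2,\qquad |\wh f_V|\le n^{o(1)}f_\tau .
\end{equation}
By \eqref{eq:var}, the kernel averages based on the true $e_t$ have total variance at most $n^{o(1)}f_\tau(e)/(nb)$. Combining variance, bias and the effect of the residuals gives
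\begin{equation}\label{eq:L2bounds}
 \int_{-2L}^{2L}\frac{|\wh f-f|^2+|\wh f_V-f_V|^2}{f_\tau}=O_*(n^{-5/7}).
\end{equation}

\emph{Step 2: expansion.} Put $\wh u(e)=\wh f(e-\delta)-(1+w(e))\wh f(e)$. Then
\[
 \LP[V_t]=\int w\wh f_V+\int w\,(\wh f-\wh f_\tau)\frac{\wh f_V}{\wh f_\tau}+\int\wh u\,\frac{\wh f_V}{\wh f_\tau}.
\]
The first integral is $n^{-1}\sum_t(\kappa_b*w)(\wh e_t)V_t=n^{-1}\sum_tw(\wh e_t)V_t+O_*(b^4)$. The second integrand vanishes unless $\wh f<\tau$, in which case $f_\tau\le2\tau$. By \eqref{eq:supbounds}, the second integral is $O_*(\tau)$.

For the third integral, note that $f(e-\delta)=(1+w(e))f(e)$. Thus \eqref{eq:L2bounds} gives $\int_{-L}^L\wh u^2/f_\tau=O_*(n^{-5/7})$. Moreover,
\[
 \frac{\wh f_V}{\wh f_\tau}-\frac{f_V}{f_\tau}=\frac{1}{f_\tau}\Big\{\wh f_V-f_V+(f_\tau-\wh f_\tau)\frac{\wh f_V}{\wh f_\tau}\Big\}.
\]
By Cauchy--Schwarz, the third integral equals $n^{-1}\sum_t\zeta_n(\wh e_t)+O_*(n^{-5/7})$, where
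\[
 \zeta_n(x)=\int_{-L}^L\big\{\kappa_b(x+\delta-e)-(1+w(e))\kappa_b(x-e)\big\}\frac{f_V(e)}{f_\tau(e)}\,de .
\]
This function is nonrandom, and $|\zeta_n^{(j)}|\le n^{o(1)}b^{-j}$ for $j\le2$. The bound on the kernel bias gives $|\E\zeta_n(e_t)|\le n^{o(1)}b^4$.

Expand $w(\wh e_t)$ and $\zeta_n(\wh e_t)$ to first order in $\wh e_t-e_t=-W_t'(\wh\beta-\beta)$. The quadratic remainders are $O_*(n^{-1}b^{-2})$. By \eqref{eq:var}, replacing the average that multiplies $\wh\beta-\beta$ by its expectation costs $O_*(n^{-1}b^{-1})$. All errors are $O_*(n^{-4/7})$, so (b) holds with
\[
 \psi_n[V_t]=w(e_t)V_t+\zeta_n(e_t)-\E\big[\{w'(e_t)V_t+\zeta_n'(e_t)\}W_t'\big]\Sigma_W^{-1}W_te_t .
\]

\emph{Step 3: part (a).} The same formula defines $\psi_n[V_t]$ for any scalar $V_t\in L^4$. Let $v(e)=\E[V_t\mid e_t=e]$, so that $f_V=\kappa_b*(fv)$. Then $|\zeta_n(x)|\le\Lambda(x)\int|v(x+u)|\,\nu_n(du)$, for measures $\nu_n$ of bounded mass on $|u|\le|\delta|+2$. For such $u$, a change of variables gives
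\[
 \int\Lambda(x)^2|v(x+u)|^2f(x)\,dx\le\int\Lambda|v|^2f\le C\|V_t\|_4^2 .
\]
Thus the linear maps $v\mapsto\zeta_n$ are uniformly bounded from $L^4(f)$ to $L^2(f)$. For continuous $v$ with compact support, $\zeta_n\to v(\cdot+\delta)-(1+w)v$ in $L^2(f)$. By density, the same holds for every $v\in L^4(f)$. Finally, independence and integration by parts give $\E[\zeta_n'(e_t)W_t']=-\E[\zeta_n(e_t)f'(e_t)/f(e_t)]\,\E W_t'$. This proves (a). \qed

\subsection{Theorem~\ref{thm:minimax}(a)}

Apply Lemma~\ref{lem:LP} to $V_t=(H+1)^{-1/2}(Y_{t+h,1})_{h\le H}$, and use \eqref{eq:var}. The LP errors at horizons $h\le H$ are jointly $O_P(H/\sqrt n)$, uniformly over $\cP$. The true model is a candidate in the minimization. Hence, with probability tending to one uniformly,
\begin{equation}\label{eq:close}
 \max_{h\le H}|\wh\theta^{\,\mathrm{md}}_h-\theta_h|\le\varepsilon_n:=(\log n)^2/\sqrt n .
\end{equation}
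This proves the claim for $h\le h_n$. The rest of the argument is deterministic.

Let $(\mathcal D,F_j)$ belong to the true model and $(\widetilde{\mathcal D},\widetilde F_j)$ to the selected one. By \eqref{eq:F} and \eqref{eq:carleman}, the function
\[
 \Psi(z)=\mathcal D(z)\widetilde{\mathcal D}(z)\{\widetilde F_j(z)-F_j(z)\}=\sum_{i\ge0}\Psi_iz^i
\]
is entire, with $|\Psi(z)|\le C\exp(C_0^2|z|^2)$. Cauchy's estimate on $|z|=\sqrt i$ gives $|\Psi_i|\le(C/i)^{i/2}$ for $i\ge1$. The Taylor coefficients of $\mathcal D\widetilde{\mathcal D}$ obey the same bound, so they have a bounded absolute sum. By \eqref{eq:close}, we therefore also have $|\Psi_i|\le C\varepsilon_n$ whenever $mi+j\le H$.

Fix $\eta'>0$ and $\rho\in(\bar\lambda,1)$. Put $R=\rho^{-m}$ and $i_n=(1+\eta')\log n/\log\log n$. For large $n$ we have $m(i_n+1)\le H$ and
\[
 \sum_{i>i_n}(C/i)^{i/2}R^i\le2(CR^2/i_n)^{i_n/2}=n^{-(1+\eta')/2+o(1)} .
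\]
Thus $|\Psi(z)|\le C\varepsilon_nR^{i_n}$ on $|z|=R$. By \eqref{eq:detlower}, the same bound holds for $|\widetilde F_j-F_j|$. Another application of Cauchy's estimate gives, for all $h$,
\[
 |\wh\theta^{\,\mathrm{md}}_h-\theta_h|\le C\varepsilon_n\,\rho^{\,h-(1+\eta')h_n}.
\]
For $h>h_n$, the right side is at most $C(\log n)^2\,r_{n,h}\,(\rho\bar\lambda^{-1-\eta'})^h$. Choose $\rho$ and $\eta'$ so that $\rho\bar\lambda^{-1-\eta'}\le e^{\eta/2}$. Since $C(\log n)^2\le e^{\eta h_n/2}$ for large $n$, the claim follows. \qed

\subsection{Theorem~\ref{thm:minimax}(b)}

We construct two systems that are almost indistinguishable. In both, the shock has no effect on the mean outcome for $pM$ periods. It then has effects of opposite sign.

\emph{Step 1: construction.} In this proof, fix $c=(\bar\lambda/2)^{2p}$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $\bar\phi(y)=\{\phi(y-c)+\phi(y+c)\}/2$ and $\chi(y)=\tanh(cy)$, so that $\phi(y\mp c)=\bar\phi(y)\{1\pm\chi(y)\}$. Choose $c_1\in(0,1)$ so small that
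\[
 \vartheta:=\int_{|\chi|>c_1}\bar\phi\ \ge\ e^{-\eta/2},\qquad\text{and set}\qquad u(y)=\frac{c_1}{\chi(y)}\mathbf 1\{|\chi(y)|>c_1\}.
\]
Then $|u|\le1$, $u(0)=0$, $0\le u\chi\le c_1$ and $\int u\chi\bar\phi=c_1\vartheta$.

Given $h\ge p$, let $M=\lfloor\min(h,h_n)/p\rfloor$ and $\omega=1/(\sqrt n\log n)$. Define $a_0>0$ by $a_0^{M+1}c_1^M=\omega$. With $\ell=\log n/\log\log n$, we have $M\le\ell$ and
\[
 \log\{c_1^M(13\sqrt M)^{-(M+1)}\}\ge-\tfrac12\ell\log\ell-C\ell=-\tfrac12\log n+\tfrac12\ell\log\log\log n-C\ell .
\]
So $a_0\le1/(13\sqrt M)$ for large $n$, uniformly in $h$.

Let $\varphi_i(x)=\sqrt2\cos(2\pi ix)$. By Rudin (1959), there are signs $s_i=\pm1$ such that $|\sum_{i=1}^Ms_iz^i|\le5\sqrt M$ for all $M$ and all $|z|=1$. The product formula for cosines then gives $|\sum_{i<M}s_i\varphi_i(x)\varphi_{i+1}(x')|\le10\sqrt M$.

For $\sigma=\pm1$ and labels $(\xi_t,\xi_t')\in[0,1]\times[-1,1]$, consider the following system, in which $V_t$ stands for $Y_{t,2}$:
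\begin{gather*}
 X_t=\epsilon_{1t},\qquad V_t=c\,\sgn(\mu_t-\xi_t')+e_t',\qquad Y_{t,1}=\bar\lambda Y_{t-1,1}+V_t+e_t'',\\
 \mu_t=a_0\sigma\sgn(X_t)\varphi_1(\xi_t)+a_0u(V_{t-p})\Big\{\sum_{i=1}^{M-1}s_i\varphi_i(\xi_{t-p})\varphi_{i+1}(\xi_t)+\varphi_M(\xi_{t-p})\Big\}.
\end{gather*}
Here $\epsilon_{1t},e_t',e_t''$ and any remaining coordinates of $Y_t$ are independent standard normal sequences. By construction, $|\mu_t|\le1$.

We use two versions of this system. In the \emph{latent} version, the labels are i.i.d.\ uniform, independent of the shocks, and unobserved. In a \emph{labelled} version, $(\xi_t,\xi_t')=\mathcal L(\lfloor NX_t\rfloor)$ for an integer $N$ and a map $\mathcal L$ on $\mathbb Z$. Substituting for $V_t$ in the equation for $Y_{t,1}$ shows that every labelled version has the form \eqref{eq:additive}.

\emph{Step 2: labelled versions belong to $\cP$.} In either version, the chain formed by $p$ consecutive values of $(X_t,\xi_t,V_t)$ satisfies Doeblin's condition, and $Y_{t,1}$ is a stable linear filter. So a stationary solution exists.

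Run two copies from different states at date $0$. Use the same $X_t$, labels and $e_t''$ for $t\ge1$, and couple the two values of $V_t$ maximally at each date. Each attempt fails with probability at most $2\Phi(c)-1\le c$. Agreement at date $t$ persists at $t+p,t+2p,\ldots$. The two values of $V_t$ thus differ with probability at most $c^{t/p}$, and their mean absolute difference is at most $C(\bar\lambda/2)^t$.

It follows that the mean absolute difference in $Y_{t,1}$ is at most $C(1+x_0)\bar\lambda^t$, where $x_0$ is the initial absolute difference. Coupling $Y_{t+1,1}$ maximally through its Gaussian noise shows that the two laws of $(Z_s)_{s>t}$ are within total variation distance
\begin{equation}\label{eq:forget}
 C(1+x_0)\bar\lambda^t .
\end{equation}

For a labelled version, Proposition~\ref{prop:primitive}(a) gives Assumption~\ref{as:tails} and $\|T^p\|_{\mathrm{HS}}\le C_0$, with $C_0$ depending only on $(d,p,\bar\lambda)$. By \eqref{eq:forget}, $\langle v_1,T^tv_2\rangle=O(\bar\lambda^t)$ for bounded $v_1,v_2\in L_0^2$. Such functions are dense, so the meromorphic function $(I-zT^p)^{-1}$ has no pole in $|z|<\bar\lambda^{-p}$. Hence $\lambda\le\bar\lambda$.

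\emph{Step 3: the latent likelihood.} Start the latent version with zero initial values of $Y$. The process $(X_t,V_t)$ splits into $p$ independent subsequences, one for each residue modulo $p$. Consider one of them and renumber its dates $1,2,\ldots$. Let $\mathbb Q$ make the $(X_t,V_t)$ i.i.d.\ with density $\phi\otimes\bar\phi$. After integrating out the $\xi_t'$, the likelihood ratio of the first $s$ observations with respect to $\mathbb Q$ is
\[
 L_s=\int\prod_{t=1}^s\{1+\mu_t\chi(V_t)\}\,d\xi_1\cdots d\xi_s .
\]

Factor $t$ is the sum of the constant $1$, a \emph{start} containing $\varphi_1(\xi_t)$, \emph{links} containing $\varphi_i(\xi_{t-1})\varphi_{i+1}(\xi_t)$, and an \emph{end} containing $\varphi_M(\xi_{t-1})$. The first factor has no link or end, because $u(0)=0$. Each $\xi_t$ occurs only in factors $t$ and $t+1$, and $1,\varphi_1,\ldots,\varphi_M$ are orthonormal. So a term of the expanded product survives integration only if its nonconstant factors form disjoint runs of $M+1$ consecutive dates. Each run consists of a start, the links $1,\ldots,M-1$ in order, and an end.

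Consequently, $L_s=1$ for $0\le s\le M$, and for $s>M$,
\[
 L_s=L_{s-1}+\omega_sL_{s-M-1},\qquad
 \omega_s=\sigma\bar s\,a_0^{M+1}\sgn(X_{s-M})\,\chi(V_s)\prod_{t=s-M}^{s-1}u(V_t)\chi(V_t),
\]
where $\bar s=\prod_{i<M}s_i$. We have $|\omega_s|\le\omega$, and $(1-2\omega)^{-M}\le2$ for large $n$. Induction gives $|L_s/L_{s-1}-1|\le2\omega$. This ratio has conditional mean one under $\mathbb Q$, so $\E_{\mathbb Q}L_s^2\le(1+4\omega^2)^s$.

Start the system $n$ dates before the sample begins, so that at most $3n$ dates are involved in total. Since $n\omega^2\to0$, for both signs $\sigma$ the law of $(X_t,V_t)$ on these dates is within $o(1)$ of $\mathbb Q$ in total variation. The other coordinates are obtained from these and from independent noise, in a way that does not depend on $\sigma$. By \eqref{eq:forget}, the two stationary latent laws of the sample are therefore within $o(1)$ of each other, uniformly in $h$.

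\emph{Step 4: the latent response.} In renumbered dates, we compute $\E_{\mathbb Q}[L_sw(X_t)V_{t+i}]$ for $i\ge0$ and large $s$. A run starting at a date $t'\ne t$ contains $\sgn(X_{t'})$, which has mean zero and occurs nowhere else. The term without runs vanishes because $\E w(X_t)=0$. Only the single run starting at $t$ remains.

That run contains the odd function $\chi(V_{t+M})$, so it contributes only if $i=M$. We have $\int y\chi(y)\bar\phi(y)\,dy=c$ and $\E[w(X_t)\sgn X_t]=2\Phi(\delta)-1$. In the original dates, this gives
\[
 \E[w(X_t)V_{t+l}]=\sigma\bar s\,c\,\{2\Phi(\delta)-1\}\,\vartheta^M\omega\,\mathbf 1\{l=pM\},\qquad l\ge0 .
\]
This value does not depend on the starting date. By \eqref{eq:forget} and uniform integrability, it is also the stationary value.

The latent response of $Y_{t,1}$ at horizon $h$ is therefore $\sigma\theta^*$, where
\[
 \theta^*=\bar s\,c\,\{2\Phi(\delta)-1\}\,\vartheta^M\omega\,\bar\lambda^{h-pM}.
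\]
Now $h-pM\le(h-h_n)_++p$, $\vartheta^M\ge e^{-\eta h_n/2}$ and $\log n=e^{o(h_n)}$. Thus $|\theta^*|\ge2r_{n,h}e^{-\eta h_n}$ for large $n$, uniformly in $h\ge p$.

\emph{Step 5: from latent to labelled versions.} Fix $n$, $h$ and $\sigma$, and draw the values $\mathcal L(i)$, $i\in\mathbb Z$, independently and uniformly. Given $\mathcal L$, generate two independent stationary paths. We claim that, on any finite window, their joint law averaged over $\mathcal L$ converges in total variation to that of two independent latent paths as $N\to\infty$.

By \eqref{eq:forget}, which is uniform in $N$ and $\mathcal L$, it is enough to prove this for paths started from zero at a fixed date. These involve finitely many values $X_t$. With probability tending to one, the corresponding integers $\lfloor NX_t\rfloor$ are distinct. Given such $X_t$, the labels are i.i.d.\ uniform, which proves the claim.

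The variables $w(X_t)Y_{t+h,1}$ have uniformly bounded fourth moments. Hence the first two moments of $\theta_h(\mathcal L)$ converge to $\sigma\theta^*$ and $(\theta^*)^2$. So $\theta_h(\mathcal L)\to\sigma\theta^*$ in probability.

Now draw $\sigma$ uniformly as well, and take $N$ large. If an estimator is within $|\theta^*|/2$ of $\theta_h(\mathcal L)$, its sign identifies $\sigma$, except on an event of arbitrarily small probability. By Step 3 and the claim, any guess of $\sigma$ from the sample is wrong with probability at least $1/2-o(1)$. The supremum over $\cP$ is at least this average. \qed

\subsection{Theorem~\ref{thm:band}}

The functions $\wh F_j$ and the zeros of $\det\wh N$ are unchanged by an invertible affine change of the features. We may therefore use a real orthonormal basis $q(\cdot)$ of the mean-zero functions that are constant on cells. It satisfies $|q|^2\le K^{\alpha_1}$. Put
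\[
 Jx=x'q(\cdot),\quad \Pi=JJ^*,\quad Q=(I-\Pi)U,\quad \cR(z)=(I-zU)^{-1},\quad \cR_Q(z)=(I-zQ)^{-1}.
\]
Fix $j$ and write $g_j=T^jg$. The untruncated population versions of the four polynomials are
\[
 M^{qq}=J^*\cR J,\qquad M^{qy}=J^*\cR g_j,\qquad M^{aq}=\langle a,\cR J\,\cdot\,\rangle,\qquad M^{ay}=F_j .
\]
Define $N=(M^{qq})^{-1}$, $A=M^{aq}N$, $B=NM^{qy}$ and $D=M^{ay}-AM^{qy}$. Then $F_j=D+AN^{-1}B$. The next lemma is the Mori--Zwanzig identity in our setting.

\begin{lemma}\label{lem:MZ}
The functions $N,A,B,D$ extend analytically to $|z|<1/\|Q\|$, where
\begin{align*}
 N&=I-zJ^*U\cR_QJ, & A&=\langle a,\cR_QJ\,\cdot\,\rangle,\\
 B&=J^*g_j+zJ^*U\cR_Q(I-\Pi)g_j, & D&=\langle a,\cR_Q(I-\Pi)g_j\rangle .
\end{align*}
In particular, as $K\to\infty$, they are bounded on every bounded set, and truncation at degree $k$ changes each of them by $O(\|Q\|^k)$ there.
\end{lemma}

\begin{proof}
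We have $(I-zQ)\cR=I+z\Pi U\cR=I-\Pi+\Pi\cR$. Hence
\[
 \cR J=\cR_QJM^{qq},\qquad \cR g_j=\cR_Q(I-\Pi)g_j+\cR_QJM^{qy}.
\]
Pairing these identities with $a$ gives the formulas for $A$ and $D$. Since $J^*Q=0$, we have $J^*\cR_Q=J^*$. Applying $J^*(I-zU)$ to the two identities then gives the formulas for $N$ and $B$. The last claim follows from $\cR_Q=\sum_iz^iQ^i$.
\end{proof}

\begin{lemma}\label{lem:CLT}
Let $\mathcal Z\subset\mathbb C$ be a compact set containing no pole of $\cR$. Under the conditions of Theorem~\ref{thm:band}(a), $\sup_{\mathcal Z}\|N^{-1}(\wh N-N)\|=o_P(1)$. Moreover, the functions $\sqrt n(\wh F_j-F_j)$, $0\le j<m$, converge jointly and weakly in $C(\mathcal Z)$ to centred Gaussian elements $\mathbb G_j$.
\end{lemma}

\begin{proof}
Let $E^{qq},E^{qy},E^{aq},E^{ay}$ be the polynomials whose coefficients of order $i\le k$ are
\begin{align*}
 E^{qq}_i&=\Delta_n[q(S_t)q(S_{t+mi})'], & E^{qy}_i&=\Delta_n[q(S_t)g(S_{t+mi+j})],\\
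 E^{aq}_i&=\Delta_n[\psi_n[q(S_{t+mi})]]', & E^{ay}_i&=\Delta_n[\psi_n[g(S_{t+mi+j})]].
\end{align*}
By \eqref{eq:var} and Lemma~\ref{lem:LP}(a), their norms are $O_P(K^{\alpha_1}/\sqrt n)=o_P(n^{-1/4})$. They equal the coefficient errors $\wh M_i-M_i$ up to $o_P(n^{-1/2})$. Indeed, the LP remainder is $O_P(K^{\alpha_1/2}n^{-4/7+o(1)})$ and $\alpha_1\gamma<1/7$. Centring at sample means adds products of two errors, of order $O_P(K^{\alpha_1}/n)$.

Formula \eqref{eq:recursion} is composed of a fixed number of matrix sums, products and inversions. At the population coefficients all factors are bounded. The matrices inverted are $M_0^{qq}=I$ and $[N]_k(z)$. The latter has a bounded inverse on $\mathcal Z$, by Lemma~\ref{lem:MZ} and the identity $N^{-1}=J^*\cR J$. So the formula has bounded first and second derivatives in a fixed operator-norm neighbourhood, uniformly in large $K$ and in $z\in\mathcal Z$. The same is true of the formula for $\wh N$, which gives the first claim.

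The choice of $k$ ensures that $\|Q\|^k=o(n^{-1/2})$. A Taylor expansion thus gives, uniformly on $\mathcal Z$,
\begin{equation}\label{eq:linear}
 \wh F_j-F_j=\dot D+\dot AN^{-1}B+AN^{-1}\dot B-AN^{-1}\dot NN^{-1}B+o_P(n^{-1/2}),
\end{equation}
where
\begin{align*}
 \dot N&=-[NE^{qq}N]_k, & \dot A&=[(E^{aq}-AE^{qq})N]_k,\\
 \dot B&=[N(E^{qy}-E^{qq}B)]_k, & \dot D&=[E^{ay}-E^{aq}B-AE^{qy}+AE^{qq}B]_k .
\end{align*}

Recall that $N^{-1}B=J^*\cR g_j$ and $AN^{-1}=\langle a,\cR J\,\cdot\,\rangle$. By Lemma~\ref{lem:MZ}, the linear part of \eqref{eq:linear} is a sum of a fixed number of terms
\[
 \pm z^i\Delta_n[v_1(S_t)v_2(S_{t+l})]\qquad\text{and}\qquad\pm z^i\Delta_n[\psi_n[v_2(S_{t+l})]].
\]
Here $v_1$ and $v_2$ are obtained from $a$, $g$ or $g_j$ by a fixed finite product of the operators $\Pi$, $U$, $U^*$, $\cR(z)$ and $(I-zU^*)^{-1}$.

The functions $a,g,g_j$ lie in $L^6$. The operators are uniformly bounded in both $L^2$ and $L^6$. For the resolvents this follows from $\cR=I+zU\cR$ and Assumption~\ref{as:sieve}(i). Since $\Pi\to I$ strongly, $v_1$ and $v_2$ converge in $L^2$ and are bounded in $L^6$. Hence they converge in $L^4$.

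By Lemma~\ref{lem:LP}(a), the linear part is therefore $\Delta_n[\Xi_{n}(z)]$, where $\Xi_{n,t}(z)$ depends on a fixed number of consecutive states, is bounded in $L^2$ uniformly in $z$, and converges in $L^2$ to some $\Xi_t(z)$. The bound \eqref{eq:var} and the central limit theorem give joint finite-dimensional convergence.

Finally, $\sqrt n\Delta_n[\Xi_n(z)]$ is analytic and has bounded second moments on a fixed neighbourhood of $\mathcal Z$. By Cauchy's formula, its supremum and that of its derivative on a smaller neighbourhood are $O_P(1)$. This gives tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
(a) Apply Lemma~\ref{lem:CLT} on the disc $|z|\le\rho^{-m}$. With probability tending to one, $\wh N$ is invertible there, so $\wh F_j$ is analytic. By Cauchy's formula, the weighted Taylor coefficients are a bounded linear function of the values on the boundary circle. The claim follows.

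(b) \emph{Step 1: dominant roots.} Let $\mu$ range over the eigenvalues of $U$ of modulus $\lambda^m$. Choose $R>\lambda^{-m}$ so that all other eigenvalues have modulus below $1/R$. Let $\mathcal Z$ be the disc $|z|\le R$ with small disjoint open discs around the points $1/\mu$ removed.

Since $\mu$ is simple, its right and left eigenfunctions $v_\mu$ and $u_\mu$ satisfy $Tv_\mu=\nu v_\mu$ and $T^*u_\mu=\nu u_\mu$ for some $\nu$ with $\nu^m=\mu$. The residue of $F_j$ at $1/\mu$ is thus $\nu^j$ times that of $F_0$, and is nonzero.

At $1/\mu$, the matrix $N^{-1}=J^*\cR J$ has at most a simple pole, with residue of rank at most one. So $\det N$ has at most one zero, counted with multiplicity, in each small disc. With probability tending to one, $N+x(\wh N-N)$ is invertible on $\mathcal Z$ for all $x\in[0,1]$. By the argument principle, $\det\wh N$ then has at most one zero in each small disc, and it has none in $\mathcal Z$.

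The integral of $\wh F_j$ around each small circle converges to a nonzero limit. So there is exactly one zero $1/\wh\mu$ in each small disc, and it is a simple pole of $\wh F_j$. The residue theorem gives
\[
 \wh\theta_{mi+j}=\sum_\mu\wh c_{\mu j}\,\wh\mu^{\,i}+\wh r_{ij},\qquad \wh r_{ij}=\frac1{2\pi\mathrm i}\oint_{|z|=R}\frac{\wh F_j(z)}{z^{i+1}}\,dz .
\]
Here $\wh\mu=\oint\wh F_0\big/\oint z\wh F_0$ and $\wh c_{\mu j}=-\wh\mu\,(2\pi\mathrm i)^{-1}\oint\wh F_j$, with integrals around the small circle. The same formulas hold without hats.

By Lemma~\ref{lem:CLT} and the delta method, the errors in $\wh\mu$, $\wh c_{\mu j}$ and $(R^i\wh r_{ij})_{i\ge0}$, multiplied by $\sqrt n$, are jointly asymptotically Gaussian. In particular, $\wh\lambda-\lambda=O_P(n^{-1/2})$.

\emph{Step 2: the supremum.} For $h=mi+j$, define
\[
 x_{n,h}=\frac{\sqrt n}{(1+h)\lambda^h}\Big[\sum_\mu\big\{(\wh c_{\mu j}-c_{\mu j})\mu^i+c_{\mu j}\,i\mu^{i-1}(\wh\mu-\mu)\big\}+\wh r_{ij}-r_{ij}\Big].
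\]
This is a bounded linear function of the scaled errors in Step 1. So $x_n$ converges weakly in $\ell^\infty$ to a tight centred Gaussian element $\mathbb L$. Let
\[
 \Gamma_n=\sup_{h\ge0}\frac{\sqrt n\,|\wh\theta_h-\theta_h|}{(1+h)\widetilde\lambda^h},\qquad H_n=\sqrt{n/\log n}.
\]

Uniformly over $h\le H_n$, a second-order expansion of $\wh c_{\mu j}\wh\mu^{\,i}$ gives
\[
 \frac{\sqrt n(\wh\theta_h-\theta_h)}{(1+h)\lambda^h}=x_{n,h}+O_P(H_n/\sqrt n).
\]
For $h>H_n$, use $|\wh\mu^{\,i}-\mu^i|\le i\max(|\wh\mu|,|\mu|)^{i-1}|\wh\mu-\mu|$. These horizons contribute to $\Gamma_n$ at most
\[
 O_P(1)\{\max(\lambda,\wh\lambda)/\widetilde\lambda\}^{H_n}=o_P(1).
\]
With probability tending to one $\widetilde\lambda\ge\lambda$, and $\widetilde\lambda\to\lambda$ in probability. Hence, for every fixed $H_0$,
\[
 \max_{h\le H_0}|x_{n,h}|-o_P(1)\le\Gamma_n\le\|x_n\|_\infty+o_P(1).
\]
Letting $H_0\to\infty$ shows that $\Gamma_n$ converges in distribution to $\|\mathbb L\|_\infty$.

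\emph{Step 3: the limit has no atoms.} Suppose that $\mathbb L=0$. Then every Taylor coefficient of $\mathbb G_0$ at zero vanishes. By analytic continuation, the summand $\Xi_t(z)$ for $j=0$ has long-run variance zero at every $z$ that is not a pole of $\cR$.

Only the last linear term of \eqref{eq:linear} can have a double pole at $1/\mu$. The coefficients of $JNJ^*$ converge strongly to those of $I-zU$. So, as $z\to1/\mu$, the variable $(1-\mu z)^2\Xi_t(z)$ converges in $L^2$ to a nonzero multiple of
\[
 \Big[(1-\mu z)^2\sum_{i=0}^kz^iu_\mu(S_t)v_\mu(S_{t+mi})\Big]_k\bigg|_{z=1/\mu}
 =\mu^{-k}u_\mu(S_t)\{v_\mu(S_{t+mk})-\mu v_\mu(S_{t+m(k-1)})\}.
\]
Up to the factor $\mu^{-k}$ and boundary terms, the sum of this over $t$ is $\sum_t\Upsilon_td_t$, where
\[
 d_t=v_\mu(S_t)-\nu v_\mu(S_{t-1}),\qquad \Upsilon_t=\sum_{l=0}^{m-1}\nu^lu_\mu(S_{t-mk+l}).
\]
The products $\Upsilon_td_t$ are square-integrable martingale differences. Zero long-run variance therefore forces $\Upsilon_td_t=0$ almost surely.

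Since $|\nu|<1$, stationarity excludes $d_t\equiv0$. It also excludes $\Upsilon_t\equiv0$, which would imply $u_\mu(S_t)=\mu u_\mu(S_{t+m})$. As $k\ge2$, $\Upsilon_t$ is determined at least $m$ dates before $t-1$. The positive density in Assumption~\ref{as:sieve}(i) now gives $\P(\Upsilon_td_t\ne0)>0$, a contradiction.

Thus $\mathbb L\ne0$. The norm of a nonzero tight centred Gaussian element has a continuous distribution function (Davydov et al., 1998, Theorem 11.1).

\emph{Step 4: subsampling.} Let $\Gamma^{(t)}$ be the subsample statistic centred at $\theta$ instead of $\wh\theta$. It has the law of $\Gamma_{n'}$. By \eqref{eq:var}, the empirical distribution function of the $\Gamma^{(t)}$ has variance $O(n'/n)$ at each point. It therefore converges in probability to the distribution function of $\|\mathbb L\|_\infty$.

Whenever $\widetilde\lambda^{(t)}\ge\widetilde\lambda$, the feasible statistic differs from $\Gamma^{(t)}$ by at most $\sqrt{n'/n}\,\Gamma_n=o_P(1)$. By Step 1, the inequalities
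\[
 \widetilde\lambda\le\lambda\Big(1+\frac{2\log n}{\sqrt n}\Big)\le\lambda\Big(1+\frac{\log n'}{2\sqrt{n'}}\Big)\le\widetilde\lambda^{(t)}
\]
hold with probability tending to one, uniformly in $t$. By Markov's inequality, the fraction of subsamples for which they fail is $o_P(1)$.

The feasible empirical distribution function thus converges in probability to the same continuous limit, and hence converges uniformly. It follows that $\wh c=O_P(1)$ and $\P(\Gamma_n\le\wh c)\to1-\alpha$.
\end{proof}

\section{Dependence Conditions}

\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
Let $\mathsf P$ be the transition operator on all of $L^2(\pi)$. For $h\ge p$, let $p_h(y\mid x)$ be the density of $S_h$ given $S_0=x$, and write $\pi(y)$ for the stationary density. The density $p_p$ is the product of the shock densities evaluated at the $p$ residuals implied by $(x,y)$. It is bounded and positive.

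If $\|T^pv\|_2=\|v\|_2$, then $v(S_p)$ has zero conditional variance given $S_0$. Positivity forces $v$ to be constant, and hence zero. So $T$ has no eigenvalue of modulus one, and $\lambda<1$ as soon as a power of $T$ is compact.

In both (a) and (b), we show below that $S_t$ has Gaussian-type tails and that $\pi(y)$ is bounded below on the unit ball. These facts give Assumption~\ref{as:tails}(ii).

\medskip
(a) Assumption~\ref{as:tails}(i) is immediate. Let $\mathbf A$ be the companion matrix of the linear part, and let $\Sigma>0$ be the $p$-step forecast error covariance of the state in the linear system. Then $p_p(y\mid x)$ is the $N(0,\Sigma)$ density evaluated at $y-\mathbf A^px$ plus a bounded function of $(x,y)$. Also, $\mathbf A^pS_0$ is a centred Gaussian vector, with covariance $\Omega$ say, plus a bounded vector.

For bounded $v_0$, the quadratic form $\mathsf q(v)=v'\Sigma^{-1}v$ satisfies
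\[
 \tfrac34\mathsf q(v)-C\le\mathsf q(v+v_0)\le\tfrac54\mathsf q(v)+C .
\]
Writing $\phi_V$ for the $N(0,V)$ density, we obtain
\[
 \pi(y)\ge c\,\phi_{\Omega+4\Sigma/5}(y),\qquad \int p_p(y\mid x)^2\,\pi(dx)\le C\phi_{\Omega+2\Sigma/3}(y).
\]
The second covariance matrix is strictly smaller than the first. Therefore
\[
 \|\mathsf P^p\|^2_{\mathrm{HS}}=\iint\frac{p_p(y\mid x)^2}{\pi(y)}\,\pi(dx)\,dy\le C .
\]

(b) Letting the initial date tend to $-\infty$ in \eqref{eq:stable} gives $\pi(|x|>R)\le C\exp(-cR^2)$. The case $h=1$ shows that $G$ grows at most linearly. Assumption~\ref{as:tails}(i) implies $f(e)\ge c\exp(-Ce^2)$. Hence $p_p(y\mid x)\ge c\exp(-C|x|^2-C|y|^2)$, and so $\pi(y)\ge c\exp(-C|y|^2)$.

If $|x|\le c|y|$ with $c$ small, \eqref{eq:stable} forces the vector of residuals to have norm at least $c|y|-C$. In that case $p_p(y\mid x)\le C\exp(-c|y|^2)$. Now write $p_h(y\mid x)=\E[p_p(y\mid S_{h-p})\mid S_0=x]$, and bound the tail of $S_{h-p}$ by \eqref{eq:stable}. With constants that do not depend on $h$, we find that $p_h\le C$ everywhere and
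\[
 p_h(y\mid x)\le C\exp(-c|y|^2)\qquad\text{if }\varrho^h|x|\le c|y| .
\]

Splitting the integral according to this condition gives, for $0<\eta\le1$,
\[
 \iint\Big(\frac{p_h(y\mid x)}{\pi(y)}\Big)^{2+\eta}\pi(dx)\,\pi(dy)
 \le C\int\frac{e^{-c|y|^2}}{\pi(y)^\eta}\,dy+C\int e^{C|y|^2}\,\pi\big(|x|>c\varrho^{-h}|y|\big)\,dy .
\]
The first integral on the right is finite for small $\eta$, and the second is finite for large $h$. Thus $\mathsf P^h$ is Hilbert--Schmidt. By Cauchy--Schwarz, it and its adjoint are bounded from $L^2$ to $L^{2+\eta}$.

Both are Markov operators. Jensen's inequality $|\mathsf P^hv|^{r/2}\le\mathsf P^h|v|^{r/2}$ then shows that they are bounded from $L^r$ to $L^{r(1+\eta/2)}$ for all $r\ge2$. Iterating proves Assumption~\ref{as:sieve}(i) for all large $m$.

\medskip
(c) The lower bound on $\pi(y)$ gives every cell probability at least $K^{-\alpha_1}$ for some $\alpha_1$. We have $\Pi_Kv\to v$ for continuous $v$ with compact support, and hence for all $v\in L^2(\pi)$.

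Both shock densities have integrable gradients. Comparing the $p$ conditional densities one at a time gives
\[
 \int|p_p(y\mid x)-p_p(y\mid x')|\,dy\le C|x-x'|^s\qquad\text{for }|x-x'|\le1 .
\]
The unbounded cell has probability $O(K^{-c})$. So $(I-\Pi_K)\mathsf P^p$ has norm $O(K^{-c})$ from $L^\infty$ to $L^2$, for some $c>0$. It also has norm at most one on $L^2$. By the Riesz--Thorin theorem, its norm from $L^6$ to $L^2$ is $O(K^{-2c/3})$. For large $m$, $\mathsf P^{m-p}$ is bounded from $L^2$ to $L^6$. Composing the two operators gives $\|(I-\Pi_K)U\|=O(K^{-2c/3})$.
\end{proof}

\end{document}
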